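\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title{Existence of Artin functions for toric singularities over two-dimensional Henselian pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
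\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{abstract}
We determine which affine toric varieties, normal or not, with a torus-fixed point satisfy strong Artin approximation over Henselian pairs such as $(\ZZ_p\langle x\rangle,p)$ and $(k[[x,t]],t)$. They are exactly the geometrically unibranch ones, and for these the Artin function is linear with a slope independent of the pair. This extends Elkik's approximation theorem to schemes which are smooth over a toric variety.
\end{abstract}
\maketitle

\section*{Introduction}
Let $(R,I)$ be a Noetherian Henselian pair and let $X$ be an affine $R$-scheme of finite type. An \emph{Artin function} for $X$ is a map $\beta\colon\NN\to\NN$ with $\beta(n)\geq n$ such that every point of $X(R/I^{\beta(n)})$ agrees modulo $I^n$ with a point of $X(R)$. If $R$ is excellent and local with maximal ideal $I$, such a function always exists. This is due to Greenberg for discrete valuation rings, where $\beta$ can be taken linear, and to Artin, Pfister and Popescu in general (cf.\ \cite{Gre,Art,PP,Pop}). Moret-Bailly extended Greenberg's theorem to more general valuation rings (cf.\ \cite{MB}).

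It is an old question, going back to Artin, what remains of this when $R/I$ has positive dimension (see \cite{Ron18} for a survey). Linear equations are covered by the Artin--Rees lemma, and Elkik showed that $X$ has an Artin function if it is smooth outside $V(I)$ (cf.\ \cite{Elk}). Spivakovsky proved that Artin functions do not exist in general (cf.\ \cite{Spi}). The difficulty is already visible on the Whitney umbrella $a^2=b^2c$, which also underlies Rond's example of a non-linear Artin function in the local case (cf.\ \cite{Ron05}). Over $\QQ[[x,t]]$ the element $c=x^2+t$ has a square root in $\QQ[x^{\pm1}][[t]]$, and a high power $b$ of $x$ clears its denominators modulo any given power of $t$. Yet no element congruent to $c$ modulo $t^2$ is a square in $\QQ[[x,t]]$.

This leaves the problem of deciding which singularities are harmless. To our knowledge it has been open even for the equation $ad=bc$ over $(\ZZ_p\langle x\rangle,p)$. Greenberg's theorem handles polynomials of bounded degree, so what is at stake is uniformity in the degree.

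We solve the problem for toric varieties over a class of two-dimensional pairs $(R,\pi)$, which we call admissible (cf.\ Definition \ref{def:adm}). It contains every Noetherian Henselian pair over a field for which $\pi$ is a non-zero-divisor and $R/\pi$ is a one-dimensional regular domain. It also contains $\ZZ_p[[x]]$, and the $p$-adic completion of any smooth affine curve over $\ZZ_p$ with connected special fibre. For an affine monoid $P$, not necessarily saturated, we write $X_P=\Spec\ZZ[P]$.

\begin{introtheorem}[Theorems \ref{thm:exist} and \ref{thm:nec}]
Let $(R,\pi)$ be admissible and let $P$ be an affine monoid without non-zero units. The following are equivalent:
\begin{enumerate}[1.)]
\item $X_P$ has an Artin function over $(R,\pi)$.
\item The variety $X_P\otimes\Frac(R)$ is geometrically unibranch.
\end{enumerate}
In that case $n\mapsto Cn$ is an Artin function, for a constant $C$ depending only on $P$.
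\end{introtheorem}

Thus the branching seen on the Whitney umbrella is the only obstruction in the toric case. The simplest consequence is the following.

\begin{cor*}[Corollary \ref{cor:poly}]
There is an absolute constant $C$ with the following property. If $p$ is a prime and $a,b,c,d\in\ZZ[x]$ are polynomials of any degree with $ad\equiv bc \bmod p^{Cn}$, then the matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is congruent modulo $p^n$ to the product of a column and a row over $\ZZ[x]$.
\end{cor*}

We also obtain a version of Elkik's theorem which allows toric singularities.

\begin{introtheorem}[Theorem \ref{thm:elkik}]
Let $(R,\pi)$ be admissible and $\pi$-adically complete, and let $P$ satisfy the conditions of Theorem 1. If an affine $R$-scheme $X$ of finite type has a morphism to $\Spec R[P]$ which is smooth after inverting $\pi$, then $X$ has an Artin function of the form $n\mapsto Cn+C'$.
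\end{introtheorem}

Newton's method is not available for Theorem 1, because an approximate solution may come arbitrarily close to the singular locus. Instead we work on the rigid open unit disc and remove the subdiscs on which some coordinate is small. Outside them we express the solution in homogeneous coordinates, in the spirit of Cox (cf.\ \cite{Cox}). These coordinates have poles in the removed discs, and the poles can be discarded if the coordinates are small on the boundaries. The main step is to achieve this on all discs at once. It amounts to a vector-valued boundary value problem in the potential theory of the disc (cf.\ \cite{BR}), which we solve by a barrier argument. Its real solution must then be rounded to a divisor defined over the ground field. Rounding is harmless on discs containing many zeros, and the other discs are treated with MacLane's key polynomials (cf.\ \cite{Mac}).

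In the last section we show that Artin functions can fail to exist for normal non-toric surfaces, and for $ad=bc$ over a three-dimensional pair. We do not obtain a criterion for arbitrary singularities.

\section{Preliminaries}
\subsection{Henselian pairs and toric equations}
\begin{defn}\label{def:adm}
Let $R$ be a Noetherian ring and $\pi\in R$ a non-zero-divisor. We call $(R,\pi)$ \textbf{admissible} if
\begin{enumerate}[(i)]
\item the pair $(R,\pi R)$ is Henselian and $R/\pi$ is a Dedekind domain which is not a field;
\item for every maximal ideal $\fm$ we have $\widehat R_\fm\cong\cO[[x]]$, where $\cO$ is a complete discrete valuation ring with uniformiser $\pi$.
\end{enumerate}
\end{defn}
If $R$ contains a field, (ii) follows from (i) by Cohen's structure theorem. The $\pi$-adic order $\ord$ is a valuation on $R$, so $R$ is a domain.

Throughout, $P$ is a finitely generated submonoid of a lattice, without non-zero units. We fix non-zero generators $m_1,\dots,m_s$ and put $M=\ZZ P$ and $N=\operatorname{Hom}(M,\ZZ)$. The saturation of $P$ in $M$ is denoted by $\overline P$. A \textbf{face} of $P$ is the set of zeros in $P$ of an element of $N$ which is non-negative on $P$. It is generated by the $m_i$ it contains. For a face $F$ we put $M_F=M\cap\QQ F$. If $P$ is saturated, then so is $F$, and $M_F=\ZZ F$. We refer to \cite{BG} for these basic facts.

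The scheme $X_P\subset\mathbb{A}^s$ is cut out by the binomials $a^\alpha-a^{\alpha'}$ with $\alpha,\alpha'\in\NN^s$ and $\sum\alpha_im_i=\sum\alpha'_im_i$. Finitely many of them generate its ideal over $\ZZ$. A point of $X_F$ becomes a point of $X_P$ on setting the remaining coordinates equal to zero.

\begin{defn}
Let $k>0$ be real. A tuple $a\in R^s$ has \textbf{precision $k$} if all these binomials have order at least $k$ at $a$. It is \textbf{primitive} if $\ord(a_i)=0$ for all $i$. We say that $a$ is \textbf{$t$-close to a solution} if there is $b\in X_P(R)$ with $\ord(a_i-b_i)\geq t$ for all $i$.
\end{defn}

\begin{rem}\label{rem:unibranch}
Over a field of characteristic exponent $p$, the variety $X_P$ is geometrically unibranch if and only if $[M_F:\ZZ F]$ is a power of $p$ for every face $F$. This condition passes to the faces of $P$.
\end{rem}
\begin{proof}
The normalisation is $X_{\overline P}$. The torus orbits of both varieties are indexed by the faces. On the orbits belonging to $F$, the normalisation map is the isogeny dual to $\ZZ F\subset M_F$. It is injective on geometric points exactly when the index is a power of $p$. For the last claim use $\ZZ F/\ZZ F'\subset M/\ZZ F'$ for $F'\subset F$.
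\end{proof}

\begin{lem}\label{lem:gap}
There is $\Lambda_0\geq2$, depending only on the $m_i$, with the following property. Let $\Lambda\geq\Lambda_0$, let $v\colon R\to[0,\infty]$ be a valuation with $v(\pi)=1$ and let $a$ have precision $k$. Let $t>0$ satisfy $\Lambda^st\leq k$ and $\Lambda^st\leq\max_iv(a_i)$. Then there are a proper face $F$ and $t'\geq t$ with
$$v(a_i)\leq t'\ \text{ for } m_i\in F,\qquad v(a_i)\geq\Lambda t'\ \text{ for } m_i\notin F.$$
\end{lem}
\begin{proof}
At most $s-1$ of the $v(a_i)$ are smaller than $\Lambda^st$. So there is $t'\in\{t,\Lambda t,\dots,\Lambda^{s-1}t\}$ such that none of them lies in $(t',\Lambda t')$. Let $S=\{i: v(a_i)\leq t'\}$ and let $F$ be the smallest face containing the $m_i$ with $i\in S$. If $m_l\in F$, then $r\sum_{i\in S}m_i-m_l\in P$ for an integer $r\geq1$, which we choose independently of $S$ and $l$. Put $\Lambda_0=rs+1$. The monomial $\prod_{i\in S}a_i^r$ has valuation at most $rst'<\Lambda t'\leq k$, and it differs from a multiple of $a_l$ by an element of valuation at least $k$. Hence $v(a_l)<\Lambda t'$, that is, $l\in S$. The face is proper because $S\neq\{1,\dots,s\}$.
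\end{proof}

\subsection{Discs and potentials}
Until the end of Section \ref{sec:local} let $R=\cO[[x]]$ and $K=\Frac(\cO)$, with $\abs\pi=e^{-1}$. We write $A=R[1/\pi]$ and $\cK=\Frac(R)$, and we put $\norm h=e^{-\ord(h)}$ for $h\in\cK$.

By a \textbf{disc} we mean a set $B=B(\alpha,\rho)=\{z\in\overline K:\abs{z-\alpha}\leq\rho\}$ with $\abs\alpha<1$ and $0<\rho<1$. The formula $\abs{\sum c_i(x-\alpha)^i}_B=\max\abs{c_i}\rho^i$ defines a multiplicative norm on $A$, bounded by $\norm\cdot$. We extend it to $\cK$ and call $u_h(B)=-\log\abs h_B$ the \textbf{potential} of $h\in\cK^\times$. If $f\in R$ has $\norm f=1$, Weierstra\ss\ preparation writes $f$ as a unit times a distinguished polynomial, so that
\begin{equation}\label{eq:pot}
u_f(B(\alpha,\rho))=-\sum_{f(z)=0}\log\max(\rho,\abs{\alpha-z}).
\end{equation}
Zeros and poles are always taken in the open unit disc and counted with multiplicity.

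\begin{defn}
A \textbf{cluster} $H$ is the union of the conjugates over $K$ of a disc $B$. We write $\delta(H)=\delta(B)$ for the least degree over $K$ of a point of $B$. For $h\in\cK^\times$ we put $u_h(H)=u_h(B)$. We denote by $h_H\in K(x)$ the quotient of distinguished polynomials which has the same zeros and poles as $h$ in $H$ and no others. Its degree is the number of zeros minus the number of poles.

A disc is \textbf{exterior} to a family of disjoint discs if it is not strictly contained in any of them.
\end{defn}

\begin{rem}\label{rem:equi}
Let $H$ be a cluster and $B'$ a disc exterior to the discs of $H$. There is $\gamma_H(B')\geq0$ such that $u_{h_H}(B')=\gamma_H(B')\deg h_H$ for all $h\in\cK^\times$.
\end{rem}
\begin{proof}
An irreducible polynomial over $K$ with roots in $H$ has equally many roots in each disc of $H$. The term of \eqref{eq:pot} belonging to a root depends only on the disc containing it.
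\end{proof}

Let $w\in R$ with $\norm w=1$ and let $T>0$. If $w(\alpha)=0$, then $\rho\mapsto u_w(B(\alpha,\rho))$ decreases strictly and continuously from $\infty$ to $0$. Hence $\alpha$ lies in a unique disc $B$ with $u_w(B)=T$. These discs are pairwise disjoint and are permuted by conjugation. We call them, and the clusters they form, \textbf{of level $T$} for $w$.

\subsection{Estimates for polar parts}
The next two lemmas are forms of the Mittag-Leffler decomposition and of its multiplicative counterpart (cf.\ \cite[Chapter 2]{FvdP}). We include proofs because it matters that no constants occur.

Recall that Weierstra\ss\ division $g=qf+r$ of $g\in A$ by a distinguished polynomial $f$ satisfies $\norm g=\max(\norm{qf},\norm r)$. The same holds for $\abs\cdot_B$ if $g$ is analytic on $B$ and $f$ is monic with all roots in $B$. In particular every $y\in\cK$ is uniquely a sum $y^++y^-$, where $y^+\in A$ and $y^-=r/f$ with $f$ distinguished and $\deg r<\deg f$. We have $\norm y=\max(\norm{y^+},\norm{y^-})$, so $\norm{y^-}$ is the distance from $y$ to $A$.

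\begin{lem}\label{lem:polar}
Suppose that the poles of $y\in\cK$ lie in disjoint discs $B_1,\dots,B_l$ with $\abs y_{B_i}\leq\varepsilon$. Then $\norm{y^-}\leq\varepsilon$, and $\abs{y^-}_B\leq\varepsilon$ for every disc $B$ exterior to the $B_i$.
\end{lem}
\begin{proof}
Over $\overline K$ write $y^-=\sum r_i/f_i$, where $f_i$ is monic with roots in $B_i$ and $\deg r_i<\deg f_i$. Then $r_i$ is the remainder of $f_iy$ on division by $f_i$ on $B_i$, so $\abs{r_i/f_i}_{B_i}\leq\varepsilon$. Let $\rho$ be the radius of $B_i$ and $\rho'$ that of the smallest disc containing $B$ and $B_i$. Then
$$\abs{f_i}_B=(\rho'/\rho)^{\deg f_i}\abs{f_i}_{B_i},\qquad \abs{r_i}_B\leq(\rho'/\rho)^{\deg f_i}\abs{r_i}_{B_i}.$$
Hence $\abs{r_i/f_i}_B\leq\varepsilon$. The same computation with $\rho'=1$ applies to $\norm\cdot$.
\end{proof}

\begin{lem}\label{lem:mult}
Let $h\in\cK^\times$ satisfy $\abs{h-1}_B\leq\varepsilon<1$ on the discs $B$ of a cluster $H$. Then $\deg h_H=0$ and $\norm{h_H-1}\leq\varepsilon$.
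\end{lem}
\begin{proof}
On one of the discs $B$ write $h=\eta f/g$, with $\eta$ an analytic unit and $f,g$ monic with roots in $B$. Since $\abs{g-\eta f}_B\leq\varepsilon\abs g_B$, the functions $g$ and $\eta f$ have equally many zeros in $B$. Thus $g-\eta f=(1-\eta)f+(g-f)$ is a division with remainder, and $\abs{g-f}_B\leq\varepsilon\abs g_B$. The last step of the previous proof gives $\norm{f/g-1}\leq\varepsilon$. Now multiply over the discs of $H$.
\end{proof}

\begin{cor}[Minimum principle]\label{cor:min}
Let $U=\sum c_fu_f$ be a finite real linear combination of potentials of irreducible distinguished polynomials. Suppose that the $f$ with $c_f<0$ have their roots in disjoint discs $B_1,\dots,B_l$ with $U(B_i)\geq0$. Then $U(B)\geq0$ for every disc $B$ exterior to the $B_i$.
\end{cor}
\begin{proof}
We show $U(B)\geq\min(0,U(B_1),\dots,U(B_l))$ without assuming $U(B_i)\geq0$. By continuity and scaling we may take $c_f\in\ZZ$. Then $y=\prod f^{c_f}$ has $\abs{y^+}_B\leq\norm y=1$, and Lemma \ref{lem:polar} bounds $\abs{y^-}_B$.
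\end{proof}

\begin{cor}\label{cor:semi}
Let $y\in\cK$ with $\norm y=1$.
\begin{enumerate}[(i)]
\item If $y^2$ and $y^3$ have distance at most $\varepsilon$ from $A$, where $0<\varepsilon<1$, then $\norm{y^-}\leq\varepsilon^{1/6}$.
\item If $q$ is a power of the characteristic exponent of $K$, then $\norm{(y^q)^-}=\norm{y^-}^q$.
\end{enumerate}
\end{cor}
\begin{proof}
Put $a=(y^2)^+$ and $b=(y^3)^+$. Then $\norm{a^3-b^2}\leq\varepsilon$ and $\norm{y-b/a}\leq\varepsilon$. On the discs $B$ of level $-\frac13\log\varepsilon$ for $a$ we have $\abs a_B=\varepsilon^{1/3}$ and $\abs b_B\leq\varepsilon^{1/2}$. Apply Lemma \ref{lem:polar} to $b/a$. Part (ii) holds because $(y^q)^-=(y^-)^q$.
\end{proof}

\section{Approximation on the open unit disc}\label{sec:local}
\subsection{Clusters with few zeros}
We first show that zeros which are few compared with $\delta(H)$ can be gathered into single points. The first lemma is a variant of the basic property of key polynomials in \cite{Mac}.

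\begin{lem}\label{lem:key}
Let $B'\subset B$ be discs with $\delta(B')=\delta(B)=\delta$, and let $g$ be the minimal polynomial of a point $\alpha\in B'$ of degree $\delta$. Let $f$ be a distinguished polynomial whose roots lie in conjugates of $B'$. Then $d=\deg f/\delta$ is an integer and $\norm{f-g^d}\leq\abs g_{B'}/\abs g_B$.
\end{lem}
\begin{proof}
Write $f=\sum f_ig^i$ with $f_i\in K[x]$ of degree less than $\delta$. A non-zero $f_i$ has no root in $B$, hence none in a slightly larger disc $B''$. So $c_i=\abs{f_i}_{B(\alpha,\rho)}$ is constant as long as $B(\alpha,\rho)\subset B''$. The function $\gamma(\rho)=\abs g_{B(\alpha,\rho)}$ is strictly increasing. For all but finitely many $\rho$ one of the numbers $c_i\gamma(\rho)^i$ is therefore strictly the largest. By continuity and Remark \ref{rem:equi} we obtain
$$\max_ic_i\gamma(\rho)^i=\abs f_{B(\alpha,\rho)}=\gamma(\rho)^d\qquad\text{whenever } B'\subset B(\alpha,\rho)\subset B''.$$
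This forces $d\in\ZZ$. As $f$ is monic, $f_d=1$ and $f_i=0$ for $i>d$. For $i<d$ we have $c_i\leq\abs g_{B'}^{d-i}$. Hence $y=(f-g^d)/g^d$ satisfies $\abs y_B\leq\abs g_{B'}/\abs g_B$, and likewise on the conjugates of $B$. Since $y=y^-$, Lemma \ref{lem:polar} finishes the proof.
\end{proof}

\begin{lem}\label{lem:light}
Let $w\in R$ with $\norm w=1$, let $T,t>0$ and let $\mu\geq1$ be an integer. Let $H$ be a cluster of level $T$ with $\deg w_H\leq\mu\delta(H)$, and let $H'\subset H$ be a cluster of level $T+\mu^2t$. Then there is a non-constant distinguished polynomial $g$ with roots in $H$ such that, for all $h\in\cK^\times$,
$$d=\deg h_{H'}/\deg g\in\ZZ\qquad\text{and}\qquad\norm{h_{H'}-g^d}\leq e^{-t}.$$
\end{lem}
\begin{proof}
Choose a zero $\alpha\in H'$ of $w$. For $0\leq i\leq\mu$ let $B_i$ be the disc of level $T+i\mu t$ around $\alpha$. Lemma \ref{lem:key} with $B'=B=B_0$ shows that the ratios $\delta(B_i)/\delta(B_0)$ are integers. They are non-decreasing, and at most $\mu$ because $\alpha$ has degree at most $\deg w_H$. Hence $\delta(B_i)=\delta(B_{i+1})$ for some $i$. Let $g$ be the minimal polynomial of a point of this degree in $B_{i+1}$.

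Consider a disc between $B_{i+1}$ and $B_i$, and suppose it has $l$ conjugates. It contains at most $\deg w_H/l$ zeros of $w$ and exactly $\deg g/l\geq\delta(H)/l$ zeros of $g$. By \eqref{eq:pot} these numbers of zeros are the slopes of $u_w$ and $u_g$ with respect to $-\log\rho$. Therefore
$$u_g(B_{i+1})-u_g(B_i)\geq\mu^{-1}\bigl(u_w(B_{i+1})-u_w(B_i)\bigr)=t.$$
Apply Lemma \ref{lem:key} for $B_{i+1}\subset B_i$ to the numerator and the denominator of $h_{H'}$.
\end{proof}

\subsection{Homogeneous coordinates}
The rest of this section is devoted to the following induction step.

\begin{prop}\label{prop:main}
Let $P$ be saturated and let $C_1\geq1$. Suppose that, for every proper face $F$ and every $k>0$, each tuple of precision $k$ for $X_F$ over $\cO[[x]]$ is $k/C_1$-close to a solution. Then each primitive tuple of precision $k$ for $X_P$ over $\cO[[x]]$ is $k/C$-close to a solution, where $C$ depends only on $C_1$ and the $m_i$.
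\end{prop}

Fix finitely many generators $(v_j)_{j\in J}$ of the monoid of elements of $N$ which are non-negative on $P$. For a face $F$ put
$$J_F=\{j\in J: v_j|_F=0\},\qquad Z_F=\Bigl\{\lambda\in\RR^{J_F}:\sum\lambda_jv_j=0\Bigr\}.$$
The element $v_F=\sum_{j\in J_F}v_j$ is positive on every $m_i\notin F$. Adding a large multiple of it shows:
\begin{equation}\label{eq:decomp}
\text{if $\nu\in N$ and $\nu|_F\geq0$, then $\nu=\textstyle\sum c_jv_j$ with $c_j\in\ZZ$, and $c_j\geq0$ for $j\notin J_F$.}
\end{equation}
By linear algebra there is $\kappa\geq1$ such that the following hold for all $i$ and all faces $F$.
\begin{enumerate}[label=\textbf{K.\arabic*}]
\item\label{k1} $\sum_j\pair{m_i}{v_j}\leq\kappa$.
\item\label{k2} If $\zeta\in\RR^J$ satisfies $\sum\zeta_jv_j=0$ and $(\zeta_j)_{j\in J_F}$ is orthogonal to $Z_F$, then $\max_{j\in J_F}\abs{\zeta_j}\leq\kappa\max_{j\notin J_F}\abs{\zeta_j}$. An empty maximum is $0$.
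\item\label{k3} Every point of $Z_F$ is within $\kappa$ of $Z_F\cap\ZZ^{J_F}$ in the maximum norm.
\end{enumerate}

Let $a$ be primitive of precision $k$ and put $w=a_1\cdots a_s$. All levels refer to $w$. Fix a section of the surjection $\ZZ^s\to M$. Composing it with $\alpha\mapsto a^\alpha$ gives a homomorphism $\phi\colon M\to\cK^\times$ whose values have norm $1$. Each $\phi(m_i)/a_i$ is the quotient of the two terms of a fixed binomial vanishing on $X_P$. Hence there is $D\geq1$, independent of $a$, such that for all discs $B$
\begin{equation}\label{eq:phi}
\norm{\phi(m_i)-a_i}\leq e^{-k},\qquad\abs{\phi(m_i)/a_i-1}_B\leq e^{-k+Du_w(B)}.
\end{equation}
Put $\Lambda=\max(\Lambda_0,4\kappa^2)$ and fix an integer $\mu\geq\kappa s\Lambda^s$. We set
$$t=k/C,\qquad T=s\Lambda^st,\qquad T'=T+\mu^2t,$$
where $C$ is so large that $DT'+t\leq k$ and $T+t\leq k/C_1$.

Call a cluster $H$ of level $T$ \textbf{light} if $\deg w_H\leq\mu\delta(H)$, and \textbf{heavy} otherwise. For a heavy cluster we have $\sum_iu_{a_i}(H)=T$. So Lemma \ref{lem:gap} provides a proper face $F_H$ and $t_H\geq t$ with
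\begin{equation}\label{eq:gap}
u_{a_i}(H)\leq t_H\ \text{ for } m_i\in F_H,\qquad u_{a_i}(H)\geq\Lambda t_H\ \text{ for } m_i\notin F_H.
\end{equation}
We abbreviate $J_H=J_{F_H}$ and $Z_H=Z_{F_H}$. For a light cluster we put $J_H=\emptyset$.

\begin{lem}\label{lem:coord}
Let $H$ be a cluster of level $T$. There are quotients $y_{j,H}$ of distinguished polynomials with roots in $H$ such that $y_{j,H}$ is a polynomial for $j\notin J_H$, and such that $\psi_H(m)=\prod_jy_{j,H}^{\pair m{v_j}}$ satisfies, for all $m\in M$,
\begin{equation}\label{eq:psi}
\deg\psi_H(m)=\deg\phi(m)_H,\qquad\norm{\psi_H(m)-\phi(m)_H}\leq e^{-t}.
\end{equation}
\end{lem}
\begin{proof}
Let $H$ be light. The zeros and poles of $\phi(m)_H$ are zeros of $w$, so they lie in the clusters $H'\subset H$ of level $T'$. For each such $H'$ let $g_{H'}$ be given by Lemma \ref{lem:light}, and define $\nu_{H'}\in N$ by $\pair m{\nu_{H'}}=\deg\phi(m)_{H'}/\deg g_{H'}$. By \eqref{eq:phi} and Lemma \ref{lem:mult} we have $\deg\phi(m_i)_{H'}=\deg(a_i)_{H'}\geq0$. Thus $\nu_{H'}$ is a non-negative integral combination of the $v_j$, and $\psi_H(m)=\prod_{H'}g_{H'}^{\pair m{\nu_{H'}}}$ has the required form.

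Let $H$ be heavy and write $F=F_H$. By assumption there is $b\in X_F(R)$ with $\norm{b_i-a_i}\leq e^{-T-t}$ for $m_i\in F$. Its coordinates are non-zero, so it defines a homomorphism $b\colon\ZZ F\to\cK^\times$. On a disc $B$ of $H$ we have $\abs{a_i}_B\geq e^{-T}$. Together with \eqref{eq:phi} this gives $\abs{b(m)/\phi(m)-1}_B\leq e^{-t}$, first for the $m_i\in F$ and then for all $m\in\ZZ F$.

Since $P$ is saturated we can write $M=\ZZ F\oplus M'$. Define $\psi_H(m)$ to be $b(m)_H$ on $\ZZ F$ and $\phi(m)_H$ on $M'$. Then \eqref{eq:psi} holds by Lemma \ref{lem:mult}. For every irreducible distinguished $f$, the multiplicity of $f$ in $\psi_H(m)$ is a linear form in $m$ which is non-negative on $F$. Decomposing these forms by \eqref{eq:decomp} yields the $y_{j,H}$.
\end{proof}

\subsection{Balancing the coordinates}
For each heavy cluster $H$ let $g_H$ be the minimal polynomial of a point of $H$ of degree $\delta(H)$. We may multiply $y_{j,H}$ by $g_H^{\lambda_{j,H}}$ for any integral vector $\lambda_H\in Z_H$ without changing $\psi_H$. We first allow real exponents. For $\lambda\in\bigoplus_{H\text{ heavy}}Z_H$ put $\lambda_{j,H}=0$ if $j\notin J_H$, and
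$$U_j^\lambda=\sum_Hu_{y_{j,H}}+\sum_{H\text{ heavy}}\lambda_{j,H}u_{g_H}.$$
By Remark \ref{rem:equi}, \eqref{eq:psi} and \eqref{eq:phi}, every cluster $H$ of level $T$ satisfies
\begin{equation}\label{eq:sum}
\sum_j\pair{m_i}{v_j}U_j^\lambda(H)=u_{\phi(m_i)}(H)=u_{a_i}(H).
\end{equation}

\begin{lem}\label{lem:balance}
There is $\lambda$ such that $U_j^\lambda(H)\geq2t$ for all heavy $H$ and all $j\in J_H$.
\end{lem}
\begin{proof}
All clusters in this proof are heavy. We start by choosing target values. Let $\nu_H\in N\otimes\RR$ be the linear form $m\mapsto u_{\phi(m)}(H)$. By \eqref{eq:gap} and \ref{k1}, the form $\nu_H-\kappa^{-1}\Lambda t_Hv_{F_H}$ is non-negative on $P$, hence a non-negative real combination of the $v_j$. So we can write $\nu_H=\sum_jz_{j,H}v_j$ with
$$z_{j,H}\geq\kappa^{-1}\Lambda t_H\ \text{ for } j\in J_H,\qquad0\leq z_{j,H}\leq t_H\ \text{ for } j\notin J_H.$$
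The last inequality follows by pairing with an $m_i\in F_H$ such that $\pair{m_i}{v_j}\geq1$. We impose the conditions
\begin{equation}\label{eq:system}
\bigl(U_j^\lambda(H)-z_{j,H}\bigr)_{j\in J_H}\perp Z_H\qquad\text{for all } H.
\end{equation}
This is a linear system for $\lambda$ with as many equations as unknowns.

\emph{The barrier.} Let $(U_j)_{j\in J}$ be real combinations of potentials as in Corollary \ref{cor:min}, such that $U_j$ has negative coefficients only in clusters $H$ with $j\in J_H$. Let $\theta\geq0$ be minimal with
$$U_j(H)\geq-\theta\Lambda t_H\qquad\text{for all } H\text{ and all } j\in J_H.$$
We claim that
\begin{equation}\label{eq:barrier}
U_j(H)\geq-\theta t_H\qquad\text{for all } H\text{ and all } j\notin J_H.
\end{equation}
Given $H$ and $j\notin J_H$, choose $m_i\in F_H$ with $\pair{m_i}{v_j}\geq1$. If $j\in J_{H'}$, then $m_i\notin F_{H'}$, and \eqref{eq:gap} gives $(U_j+\theta u_{a_i})(H')\geq0$. By Corollary \ref{cor:min} it follows that $(U_j+\theta u_{a_i})(H)\geq0$. Since $u_{a_i}(H)\leq t_H$, this proves the claim.

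\emph{Solvability.} Let $\lambda$ solve the homogeneous system attached to \eqref{eq:system}, and apply the barrier to $U_j=\sum_H\lambda_{j,H}u_{g_H}$. We have $\sum_jU_j(H)v_j=0$. Pairing this with the $m_i\in F_H$ involves only indices $j\notin J_H$. So \eqref{eq:barrier} and \ref{k1} give $\abs{U_j(H)}\leq\kappa\theta t_H$ for these indices. By \ref{k2},
$$\abs{U_j(H)}\leq\kappa^2\theta t_H\leq\tfrac14\theta\Lambda t_H\qquad\text{for } j\in J_H.$$
Minimality forces $\theta=0$, so $U_j(H)=0$ for $j\in J_H$. Corollary \ref{cor:min}, applied to $\pm U_j$, shows that $U_j$ vanishes on all discs exterior to the discs of level $T$. If we slightly enlarge a disc of $H$, then $u_{g_H}$ changes while the other $u_{g_{H'}}$ do not. Hence $\lambda_{j,H}=0$. Thus \eqref{eq:system} has a unique solution.

\emph{Positivity.} Let $\lambda$ be this solution and apply the barrier to $U_j=U_j^\lambda$. Using \eqref{eq:sum} for $m_i\in F_H$, together with \eqref{eq:barrier} and \ref{k1}, we find
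$$-\theta t_H\leq U_j(H)\leq(1+\kappa\theta)t_H\qquad\text{for } j\notin J_H.$$
So $\abs{U_j(H)-z_{j,H}}\leq(1+\kappa\theta)t_H$ for these $j$. By \eqref{eq:sum} we also have $\sum_j(U_j(H)-z_{j,H})v_j=0$. Hence \ref{k2} gives, for $j\in J_H$,
$$U_j(H)\geq\kappa^{-1}\Lambda t_H-\kappa(1+\kappa\theta)t_H\geq\Bigl(\frac1{2\kappa}-\frac\theta2\Bigr)\Lambda t_H.$$
This is strictly larger than $-\theta\Lambda t_H$, so $\theta=0$ by minimality. Finally $\Lambda t_H/(2\kappa)\geq2t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take $\lambda$ from Lemma \ref{lem:balance} and use \ref{k3} to replace it by an integral vector $\lambda'$ at distance at most $\kappa$. On a disc $B$ of level $T$, Remark \ref{rem:equi} gives $u_{g_H}(B)\leq\mu^{-1}u_{w_H}(B)$ for every heavy $H$. Therefore
$$\abs{U_j^{\lambda'}(B)-U_j^\lambda(B)}\leq\kappa\sum_{H\text{ heavy}}u_{g_H}(B)\leq\kappa T/\mu\leq t.$$
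Put $y_j=\prod_Hy_{j,H}\cdot\prod_{H\text{ heavy}}g_H^{\lambda'_{j,H}}$. Then $\norm{y_j}=1$. The poles of $y_j$ lie in the clusters $H$ with $j\in J_H$, and on their discs $\abs{y_j}_B\leq e^{-t}$. By Lemma \ref{lem:polar} we have $\norm{y_j-y_j^+}\leq e^{-t}$, and $y_j^+\in R$.

Write $\phi(m)=\eta(m)\prod_H\phi(m)_H$ with a homomorphism $\eta\colon M\to R^\times$, and put
$$b_i=\eta(m_i)\prod_j(y_j^+)^{\pair{m_i}{v_j}}\in R.$$
The exponents are linear in $m_i$, so $b\in X_P(R)$. Since $\prod_jy_j^{\pair{m_i}{v_j}}=\prod_H\psi_H(m_i)$, we conclude from \eqref{eq:psi} and \eqref{eq:phi} that $\norm{b_i-a_i}\leq e^{-t}$.
\end{proof}

\section{Artin functions of toric varieties}
\subsection{The unibranch case}
We return to an arbitrary admissible pair $(R,\pi)$. The elements $v_j$ and the homomorphism $\phi$ are defined as before, which does not require $P$ to be saturated.

\begin{lem}\label{lem:global}
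Let $n\geq1$ be an integer and let $a\in R^s$ be primitive of precision $n$. If $a$ is $n$-close to a solution over every $\widehat R_\fm$, then it is $n$-close to a solution over $R$.
\end{lem}
\begin{proof}
Put $R_n=R/\pi^n$. Its total ring of fractions is $Q_n=R_{(\pi)}/\pi^n$, and $a$ defines a homomorphism $a\colon M\to Q_n^\times$.

Only finitely many maximal ideals $\fm$ contain one of the $a_i$. For each of them let $b^\fm$ be a solution over the factorial ring $\widehat R_\fm$ which is congruent to $a$ modulo $\pi^n$. The multiplicity of a prime element in $b^\fm(m)$ is a linear form which is non-negative on $P$. Hence there are $y_j^\fm\in\widehat R_\fm$, prime to $\pi$, such that $b_i^\fm$ is a unit times $\prod_j(y_j^\fm)^{\pair{m_i}{v_j}}$. The ideal generated by $y_j^\fm$ in $\widehat R_\fm/\pi^n$ has finite colength. So there is an ideal $I_j\subset R_n$ with these completions which is trivial at all other maximal ideals. It is invertible by faithful flatness. We have $\prod_jI_j^{\pair m{v_j}}=a(m)R_n$ for $m=m_i$, and hence for all $m\in M$.

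Finite projective modules lift along Henselian pairs (cf.\ \cite[Tag 0D4A]{Sta}). Lift $I_j$ to an invertible $R$-module $L_j$, and lift the inclusion $I_j\to R_n$ to a map $L_j\to R$. This identifies $L_j$ with an invertible ideal not contained in $\pi R$. The fractional ideal $L(m)=\prod_jL_j^{\pair m{v_j}}$ lies in $R_{(\pi)}$, and reduction identifies $L(m)/\pi^n$ with $a(m)R_n$. By Nakayama's lemma any lift of $a(m)$ generates $L(m)$. Choosing lifts on a basis of $M$ gives a homomorphism $b\colon M\to R_{(\pi)}^\times$ lifting $a$, with $b(m)\in L(m)$ for all $m$. Since $L(m_i)\subset R$, the $b(m_i)$ form the desired solution.
\end{proof}

\begin{thm}\label{thm:exist}
There is an integer $C\geq1$, depending only on $m_1,\dots,m_s$, with the following property. If $(R,\pi)$ is admissible and $X_P\otimes\Frac(R)$ is geometrically unibranch, then every tuple of precision $k$ is $k/C$-close to a solution. In particular $n\mapsto Cn$ is an Artin function for $X_P$.
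\end{thm}
\begin{proof}
We use induction on the rank of $M$, the case $M=0$ being trivial. By Remark \ref{rem:unibranch} the statement holds for the proper faces of $P$ and of $\overline P$.

\emph{Reduction to primitive tuples.} Fix finitely many binomials generating the ideal of $X_P$, and let $D'\geq1$ bound their degrees. Put $t=k/(2D'\Lambda_0^s)$. If $\ord(a_i)\geq\Lambda_0^st$ for some $i$, Lemma \ref{lem:gap} provides a proper face $F$ with $\ord(a_i)\geq t$ for all $m_i\notin F$. We correct the coordinates in $F$ by induction and replace the others by zero.

Otherwise both terms of each of the fixed binomials have order less than $k/2$ at $a$, so their orders agree. Hence $\ord(a_i)=\pair{m_i}\nu$ for some $\nu\in N$. The tuple $(\pi^{-\pair{m_i}\nu}a_i)_i$ is primitive of precision $k/2$, and it suffices to treat this tuple.

By Lemma \ref{lem:global} we may now assume that $a$ is primitive and that $R=\cO[[x]]$.

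\emph{Passage to the saturation.} Call $m\in M$ good if there is $c>0$, independent of $\cO$, $k$ and $a$, with $\norm{\phi(m)^-}\leq e^{-ck}$. The good elements form a monoid containing $P$. By Corollary \ref{cor:semi}(i), an element $m$ is good if $2m$ and $3m$ are. This is an approximate form of seminormality (cf.\ \cite{Swa}).

Let $m\in\overline P$. It lies in the relative interior of the cone spanned by some face $F$ of $P$. Put $q=[M_F:\ZZ F]$ and $m'=qm$. Then $m'$ is an integral combination of the $m_i\in F$, and some multiple of $m'$ is such a combination with all coefficients positive. Hence $rm'\in F$ for all large $r$. Descending induction on $r$ shows that $m'$ is good. By Remark \ref{rem:unibranch} and Corollary \ref{cor:semi}(ii), so is $m$.

Extend $m_1,\dots,m_s$ to a system of generators of $\overline P$, and extend $a$ by the elements $\phi(m)^+$ for the new generators $m$. As $\phi$ is a homomorphism with values of norm $1$, we obtain a primitive tuple for $X_{\overline P}$ of precision $ck$, with a fixed $c>0$. Proposition \ref{prop:main} applies to it, and we keep the first $s$ coordinates of the resulting solution.
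\end{proof}

\begin{cor}\label{cor:poly}
There is an absolute constant $C$ such that, for every prime $p$, every $2\times2$ matrix over $\ZZ[x]$ whose determinant is divisible by $p^{Cn}$ is congruent modulo $p^n$ to the product of a column and a row over $\ZZ[x]$.
\end{cor}
\begin{proof}
The equation $ad=bc$ defines a normal toric variety. Apply Theorem \ref{thm:exist} to $R=\ZZ_p\langle x\rangle$. This ring is factorial, so a $2\times2$ matrix of determinant zero over it is the product of a column and a row. Finally $R/p^n=\ZZ[x]/p^n$.
\end{proof}

\subsection{The case of several branches}
We adapt the example of the Whitney umbrella from the introduction.

\begin{thm}\label{thm:nec}
Let $(R,\pi)$ be admissible. If $X_P\otimes\Frac(R)$ is not geometrically unibranch, then $X_P$ has no Artin function over $(R,\pi)$.
\end{thm}
\begin{proof}
There are a face $F$ and a prime $\ell$, non-zero in $R$, which divides $[M_F:\ZZ F]$. Choose a surjection $M_F/\ZZ F\to\ZZ/\ell$ and lift it to an element $\chi\in N$. This is possible because $M_F$ is a direct summand of $M$. Since $P$ has no non-zero units, we can add an element of $\ell N$ to make $\chi$ non-negative on $P$. The monoid $\overline P\cap M_F$ generates $M_F$, so it contains an element $m$ with $\ell\nmid\pair m\chi$.

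Pick a maximal ideal $\fm$, and $x\in R$ such that $\pi$ and $x$ generate $\fm R_\fm$. Then $\widehat R_\fm=\cO[[x]]$. The series $(1+\ell^2z)^{1/\ell}$ has integer coefficients. Hence $\xi=x(1+\ell^2\pi/x)^{1/\ell}$ is an element of norm $1$ of the completion of $\cK$, and $\xi^\ell=x^{\ell-1}(x+\ell^2\pi)$. For an integer $k\geq1$ consider the homomorphism on $M$ given by
$$\phi_k(m')=\xi^{\pair{m'}\chi}x^{k\pair{m'}{v_F}}.$$
If $m_i\in F$, then $\phi_k(m_i)$ is a power of $\xi^\ell$. If $m_i\notin F$, the factor $x^k$ clears all denominators modulo $\pi^k$. In both cases there is $a_i\in\ZZ[\pi,x]\subset R$ with $\ord(\phi_k(m_i)-a_i)\geq k$. The tuple $a$ is primitive of precision $k$.

The element $g=\phi_k(m)=\xi^{\pair m\chi}$ does not depend on $k$. It does not lie in $\cO[[x]]$, because the prime element $x+\ell^2\pi$ occurs in $g^\ell$ with a multiplicity prime to $\ell$. As $\cO[[x]]$ is complete, there is $n\geq1$ with $\ord(g-f)<n$ for all $f\in\cO[[x]]$.

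Suppose that $k\geq n$ and that $b\in X_P(R)$ is congruent to $a$ modulo $\pi^n$. Then $b$ extends to $M$ and $\ord(b(m)-g)\geq n$. But a power of $b(m)$ lies in the normal ring $\cO[[x]]$, so $b(m)\in\cO[[x]]$. This is a contradiction. Hence no $k$ can serve as $\beta(n)$.
\end{proof}

\subsection{Extension of Elkik's theorem}
For a ring $S$ and an ideal $\mathfrak a=(f_1,\dots,f_q)\subset S[z_1,\dots,z_r]$, Elkik considers the ideal
$$\mathfrak h=\sum_{E\subset\{1,\dots,q\}}\bigl((f_i)_{i\in E}:\mathfrak a\bigr)\,\Delta_E,$$
where $\Delta_E$ is generated by the minors of order $\#E$ of the Jacobian matrix of $(f_i)_{i\in E}$. The zero set of $\mathfrak h+\mathfrak a$ is the locus where $V(\mathfrak a)$ is not smooth over $S$. We use the following case of \cite[Lemme 1]{Elk}. Let $S$ be Noetherian, $\pi$-adically complete and without $\pi$-torsion. If $c\in S^r$ satisfies $\pi^h\in\mathfrak h(c)$ and $\mathfrak a(c)\subset\pi^lS$ with $l>2h$, then $c$ is congruent modulo $\pi^{l-h}$ to a zero of $\mathfrak a$.

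\begin{thm}\label{thm:elkik}
Let $(R,\pi)$ be admissible and $\pi$-adically complete, and let $X_P\otimes\Frac(R)$ be geometrically unibranch. Let $X$ be an affine $R$-scheme of finite type with an $R$-morphism $X\to\Spec R[P]$ which is smooth after inverting $\pi$. Then $X$ has an Artin function $n\mapsto Cn+C'$, with $C$ as in Theorem \ref{thm:exist}.
\end{thm}
\begin{proof}
Write $X=\Spec R[P][z_1,\dots,z_r]/\mathfrak a$ and choose $h$ with $\pi^h\in\mathfrak h+\mathfrak a$. Put $l=n+2h+1$. Lift a point of $X(R/\pi^{Cl})$ to a tuple $(a,c)\in R^s\times R^r$. By Theorem \ref{thm:exist} there is $b\in X_P(R)$ congruent to $a$ modulo $\pi^l$.

Specialise along $b\colon R[P]\to R$. We obtain an ideal $\mathfrak a_b\subset R[z_1,\dots,z_r]$ with $\mathfrak a_b(c)\subset\pi^lR$, whose ideal $\mathfrak h_b$ contains the image of $\mathfrak h$. Thus $\pi^h\in\mathfrak h_b(c)+\pi^lR$, which implies $\pi^h\in\mathfrak h_b(c)$. Elkik's lemma gives a zero $c'$ of $\mathfrak a_b$ congruent to $c$ modulo $\pi^n$, and $(b,c')\in X(R)$.
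\end{proof}

In particular torus factors are allowed, so every normal affine toric variety has a linear Artin function over such a pair.

\section{Counterexamples beyond the toric and the two-dimensional case}
\subsection{Fermat cones}
Normality alone does not suffice, even for isolated singularities.

\begin{prop}
Let $d\geq3$ be invertible in $\cO$. The equation $a^d+b^d=c^d$ has no Artin function over $(\cO[[x]],\pi)$.
\end{prop}
\begin{proof}
For $k\geq2$ take $c=x^k$, $b=\pi x^{k-1}$ and a polynomial $a$ congruent to $x^k(1-\pi^dx^{-d})^{1/d}$ modulo $\pi^k$. This is a solution modulo $\pi^k$. Suppose that $(a',b',c')$ is a solution congruent to it modulo $\pi^2$. Then $h=b'/c'$ satisfies $\norm{h-\pi/x}<\abs\pi$. So $\norm h<1$ and $h^-\neq0$.

Let $\alpha$ be a pole of $h$, and let $\rho\in(0,1)$ be the smallest radius with $\abs h_{B(\alpha,\rho)}=1$. For $\rho'$ slightly less than $\rho$, the number $\abs h_{B(\alpha,\rho')}$ is an element of $\abs{\overline K^\times}$ times a negative power of $\rho'$. Hence $\rho\in\abs{\overline K^\times}$, and the reduction of $h$ on $B(\alpha,\rho)$ is a rational function with a pole over the residue field of $\overline K$. Together with the reduction of $a'/c'$ it defines a non-constant map from $\mathbb P^1$ to the Fermat curve of degree $d$. This curve is smooth of positive genus, a contradiction.
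\end{proof}

\subsection{Three-dimensional pairs}
One more variable turns the failure of root extraction into a failure of factorisation. This device is familiar from the theory of Schreier domains (cf.\ \cite{MR}).

\begin{prop}
The equation $ad=bc$ has no Artin function over $(\cO[[x,y]],\pi)$.
\end{prop}
\begin{proof}
Put $c=y^2-xy+\pi$. By Hensel's lemma $c=(y-z)(y-x+z)$, where $z=\pi/x+\pi^2/x^3+\cdots$ is a power series in $\pi$ over $\ZZ[1/x]$. Given $k\geq2$, choose $r$ so large that $x^rz$ is congruent modulo $\pi^k$ to some $f\in\pi\cO[x]$. Then
$$a=x^ry-f,\qquad d=x^r(y-x)+f,\qquad b=x^{2r}$$
satisfy $ad\equiv bc\bmod\pi^k$.

Suppose that $(a',b',c',d')$ is a solution congruent to $(a,b,c,d)$ modulo $\pi^2$. Then $c'$ is a regular parameter of $\cO[[x,y]]$, hence prime, and so it divides $a'$ or $d'$. Modulo $\pi$ this says that $y(y-x)$ divides $x^ry$ or $x^r(y-x)$, which is false.
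\end{proof}

\end{document}
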